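\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\N{\mathbb{N}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}
\newcommand\norm[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Sharp moment threshold for long range random walks]{The sharp moment threshold for anomalous long range random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a weighted graph with sub-Gaussian heat kernel estimates and walk dimension $\gamma$, we determine the fastest decay of return probabilities among all symmetric Markov chains whose jumps have a bounded $\phi$-moment. The function $\phi$ is an arbitrary non-decreasing function, and no pointwise bound is imposed on the jump kernel. If $\gamma=2$, the threshold for nearest neighbor behavior is the second moment. On every such graph with $\gamma>2$, a finite $\gamma$-moment is not enough, and the threshold is the convergence of $\int^\infty s^{\gamma-1}\,ds/\phi(s)$.
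\end{abstract}
\maketitle

\section{Introduction}
This work determines which moment conditions force a symmetric long range random walk on a fractal-like graph to have the same return probabilities as the nearest neighbor walk. It also gives the optimal bound on return probabilities under every other moment condition.

On groups, a finite second moment suffices for nearest neighbor behavior \cite{PS}. On graphs with sub-Gaussian estimates and walk dimension $\gamma$, Murugan and Saloff-Coste \cite{MS} computed the return probabilities when the jump kernel is comparable to a regularly varying radial profile. In that class the threshold is the moment of order $\gamma$, and they asked for a $\gamma$-moment threshold that does not rely on pointwise bounds for the kernel. We show that on every such graph with $\gamma>2$ the expected statement is false, and we find the one that replaces it.

The estimates of \cite{MS} have since been extended off the diagonal. For jump index below $\gamma$, see \cite{MS2,CKW1,GHH,Mur}. For general polynomial tails, in continuous time and under volume doubling, see Bae, Kang, Kim and Lee \cite{BKKL} and also \cite{CKW2,LM}. All these two-sided estimates concern kernels with pointwise two-sided bounds. Moment conditions by themselves were studied on groups in \cite{BS,SZ1,SZ2}, where every point has the same law of jumps. The effect found here needs this law to vary from point to point.

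Let $\Gamma$ be an infinite, connected, locally finite graph with graph distance $d$ and symmetric weights $\mu_{xy}$, positive exactly when $x$ and $y$ are neighbors. Put $\mu(x)=\sum_y\mu_{xy}$ and regard $\mu$ as a measure. We write $\N=\{0,1,\dots\}$, $\N^*=\N\setminus\{0\}$ and
\[
B(x,r)=\{y: d(x,y)\le r\},\quad V(x,r)=\mu(B(x,r)),\quad V(r)=\inf_{x\in\Gamma}V(x,r).
\]
The natural random walk $X_n$ has transition probabilities $P(x,y)=\mu_{xy}/\mu(x)$ and heat kernel $p_n(x,y)=\PP^x(X_n=y)/\mu(y)$. The following assumptions are in force throughout. First, $\inf_x\mu(x)>0$, and $P(x,y)\ge p_0>0$ for all neighbors $x,y$. Second,
\begin{equation}\label{e-vd}
V(x,2r)\le C_DV(x,r)\qquad\text{for all }x\in\Gamma,\ r>0.
\end{equation}
Third, for some $\gamma\ge2$ the \emph{sub-Gaussian estimates}
\begin{align}
p_n(x,y)&\le \frac{C}{V(x,n^{1/\gamma})}\exp\Big[-\Big(\frac{d(x,y)^\gamma}{Cn}\Big)^{\frac1{\gamma-1}}\Big],\label{e-ue}\\
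(p_n+p_{n+1})(x,y)&\ge \frac{c}{V(x,n^{1/\gamma})}\exp\Big[-\Big(\frac{d(x,y)^\gamma}{cn}\Big)^{\frac1{\gamma-1}}\Big]\label{e-le}
\end{align}
hold for $n\ge1$ and for $n\ge 1\vee d(x,y)$ respectively. In \cite{MS} it is also assumed that $\sup_x\mu(x)<\infty$ and that the volume is homogeneous:
\begin{equation}\label{e-hom}
V(x,r)\le CV(r)\qquad\text{for all }x\in\Gamma,\ r>0.
\end{equation}
We use \eqref{e-hom} only in the converse part of Theorem \ref{t-single}. The notation $f\simeq g$ means that $f/g$ is bounded above and below by positive constants.

Let $K$ be a Markov operator with symmetric kernel $k$ with respect to $\mu$; we call such a $K$ \emph{symmetric}. Write $K(x,y)=k(x,y)\mu(y)$, and let $k_n$ be the kernel of $K^n$. As in \cite{MS}, the object of study is
\[
\psi_K(n)=\sup_{x}k_{2n}(x,x)=\sup_{x,y}k_{2n}(x,y).
\]
For the natural walk, $\psi_P(n)\simeq1/V(n^{1/\gamma})$.

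\begin{definition}
A \emph{moment function} is a non-decreasing function $\phi:[0,\infty)\to[1,\infty)$, normalized by $\phi(1)=1$. The \emph{$\phi$-moment} of $K$ is
\[
M_\phi(K)=\sup_{x\in\Gamma}\sum_{y\ne x}\phi(d(x,y))K(x,y).
\]
We say that $\phi$ has \emph{positive lower index} if $\phi(R)/\phi(r)\ge c(R/r)^\beta$ for some $c,\beta>0$ and all $1\le r\le R$. We call $K$ \emph{elliptic} if $\inf\{K(x,y):d(x,y)\le1\}>0$.
\end{definition}

For a moment function $\phi$ and $R\ge1$, set
\[
L_*(R)=\gamma\int_0^R\frac{s^{\gamma-1}\,ds}{\phi(s)},\qquad
L(R)=\begin{cases}L_*(R)&\text{if }\gamma>2,\\ \sup_{0<s\le R}s^2/\phi(s)&\text{if }\gamma=2,\end{cases}
\]
and
\[
\eta(R)=\frac{R^\gamma}{L(R)},\qquad \tau(R)=\int_1^R\eta(s)\frac{ds}{s},\qquad \zeta=\tau^{-1}:[0,\infty)\to[1,\infty).
\]
Define $\eta_*,\tau_*,\zeta_*$ in the same way from $L_*$. Our main result is the optimal bound on $\psi_K$ under an arbitrary moment condition.

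\begin{theorem}\label{t-main}
There is a constant $C$, depending only on $(\Gamma,\mu)$, such that for every moment function $\phi$ and every $n\in\N^*$,
\begin{equation}\label{e-main}
\frac{C^{-1}}{V(\zeta(Cn))}\le\inf\big\{\psi_K(n):K\text{ symmetric},\ M_\phi(K)\le\tfrac12\big\}\le\frac{C}{V(\zeta(n/C))}.
\end{equation}
\end{theorem}

If $\phi$ has positive lower index, then $\eta(\zeta(n))\simeq n$ and both sides of \eqref{e-main} are comparable to $1/V(\zeta(n))$; see Lemma \ref{l-eta}.

\begin{example}
The following hold for large $n$.
\begin{itemize}
\item If $\phi(s)\simeq(\log(2+s))^b$ with $b>0$, then $\log\zeta(n)\simeq n^{1/(1+b)}$.
\item If $\phi(s)\simeq(1+s)^\beta$ with $0<\beta\ne\gamma$, then $\zeta(n)\simeq n^{1/(\beta\wedge\gamma)}$.
\item Let $\phi(s)\simeq(1+s)^\gamma(\log(2+s))^b$ with $b$ real. If $\gamma=2$, then $\zeta(n)^2\simeq n$ for $b\ge0$ and $\zeta(n)^2\simeq n(\log n)^{-b}$ for $b<0$. If $\gamma>2$, then
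\[
\zeta(n)^\gamma\simeq\begin{cases}n&\text{if }b>1,\\ n\log\log n&\text{if }b=1,\\ n(\log n)^{1-b}&\text{if }b<1.\end{cases}
\]
\end{itemize}
\end{example}

The main theorem of \cite{MS} states that $\psi_K(n)\simeq1/V(\zeta_*(n))$ if $\phi$ is regularly varying of positive index and
\begin{equation}\label{e-J}
k(x,y)\simeq\frac1{V(x,d(x,y))\,\phi(d(x,y))}.\tag{$J_\phi$}
\end{equation}
Such a $\phi$ is comparable to a moment function of positive lower index, and summing the upper bound of \eqref{e-J} over dyadic annuli gives, for some $M$,
\begin{equation}\label{e-tail}
\sum_{y:\,d(x,y)\ge r}K(x,y)\le\frac M{\phi(r)}\qquad\text{for all }x\in\Gamma,\ r\ge1.
\end{equation}
That theorem is therefore a special case of the next one, which comes from the easier parts of our argument.

\begin{theorem}\label{t-tail}
Let $\phi$ be a moment function of positive lower index, and let $K$ be symmetric. If \eqref{e-tail} holds, then $\psi_K(n)\ge c/V(\zeta_*(n))$ for some $c>0$ and all $n\in\N^*$. If the lower bound in \eqref{e-J} holds, then $\psi_K(n)\le C/V(\zeta_*(n))$ for some $C$ and all $n\in\N^*$.
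\end{theorem}

Here is the moment threshold without the assumption \eqref{e-J}.

\begin{corollary}\label{c-moment}
For a moment function $\phi$, the following are equivalent.
\begin{enumerate}[(a)]
\item Every elliptic symmetric $K$ with $M_\phi(K)<\infty$ satisfies $\psi_K(n)\simeq1/V(n^{1/\gamma})$.
\item Either $\gamma=2$ and $\sup_s s^2/\phi(s)<\infty$, or $\gamma>2$ and $\int_0^\infty s^{\gamma-1}\,ds/\phi(s)<\infty$.
\end{enumerate}
If they fail, then $\psi_K(n)V(n^{1/\gamma})\to0$ for some elliptic symmetric $K$ with $M_\phi(K)<\infty$.
\end{corollary}

The operator that nearly attains the infimum in \eqref{e-main} may depend on $n$. Our last result says when one operator serves for all $n$. If $L$ is bounded, $(I+P)/2$ has the optimal rate, so we leave that case aside.

\begin{theorem}\label{t-single}
Let $\gamma>2$ and let $\phi$ be a moment function of positive lower index with $L$ unbounded. Define $R_i$ by $L(R_i)=2^i$, $i\in\N$. If
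\begin{equation}\label{e-crit}
\sum_{i\in\N}R_i/R_{i+m}<\infty\qquad\text{for some }m\in\N^*,
\end{equation}
then there is an elliptic symmetric $K$, satisfying the upper bound in \eqref{e-J}, such that
\begin{equation}\label{e-attain}
M_\phi(K)<\infty\qquad\text{and}\qquad\psi_K(n)\simeq1/V(\zeta(n)),\quad n\in\N^*.
\end{equation}
Conversely, under \eqref{e-hom}, if some symmetric $K$ satisfies \eqref{e-attain}, then \eqref{e-crit} holds.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[(a)]
\item If $L(R^2)\le2^mL(R)$, then $R_i/R_{i+m}\le1/R_i\le2^{-i/\gamma}$ and \eqref{e-crit} holds. So \emph{every} graph with $\gamma>2$ carries an elliptic symmetric walk with finite $\gamma$-moment and
\[
\psi_K(n)\simeq1/V\big((n\log n)^{1/\gamma}\big).
\]
Even a finite $s^\gamma\log s$-moment allows the rate $1/V((n\log\log n)^{1/\gamma})$. Condition \eqref{e-crit} fails for $\phi(s)\simeq(1+s)^\beta$ with $0<\beta<\gamma$.
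\item Operators satisfying \eqref{e-J} with $\phi$ regularly varying have infinite $\phi$-moment. Theorem \ref{t-main} says that when $\gamma>2$, their rate is nevertheless the optimal one under a $\phi$-moment bound.
\item The infimum in \eqref{e-main} is modeled on an invariant of groups due to Bendikov and Saloff-Coste \cite{BS}. For $\gamma=2$ the kernels we construct are convolution kernels whenever $\Gamma$ is a Cayley graph with unit weights. Thus \eqref{e-main} also holds for symmetric probability measures on groups of polynomial growth. Up to the normalization of the moment, this includes the $\beta$-moment on $\mathbb Z$, $0<\beta<2$, left open in \cite[\S1.1]{SZ1}. Tail conditions such as \eqref{e-tail} are treated on groups in \cite{SZ1,SZ2}.
\item All our results concern the supremum $\psi_K$. We claim no off-diagonal estimate, and no lower bound at a prescribed vertex.
\end{enumerate}
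\end{remark}

The reason for the dichotomy is the following. When $\gamma>2$, the energy of a harmonic function sits on a small part of the graph. We show that jumps of a given length have their full effect at larger scales even if they are attached only to a sparse set of vertices. The sets used for different lengths can be made essentially disjoint. The walk then profits from all scales, while each vertex pays for boundedly many. Sections \ref{s-energy} and \ref{s-pp} carry this out. Sections \ref{s-upper} and \ref{s-lower} prove Theorems \ref{t-main} and \ref{t-tail}, and Section \ref{s-threshold} proves the other two results.

\subsection{Analytic preliminaries on Dirichlet forms and scale functions}
Unless stated otherwise, $c,C,C_1,\dots$ are positive constants depending only on $(\Gamma,\mu)$. There are $\alpha\ge\alpha_0>0$ such that
\begin{equation}\label{e-vc}
c\Big(\frac Rr\Big)^{\alpha_0}\le\frac{V(x,R)}{V(y,r)}\le C\Big(\frac Rr\Big)^{\alpha},\qquad 1\le r\le R,\quad d(x,y)\le R.
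\end{equation}
The upper bound follows from \eqref{e-vd} and holds for all $0<r\le R$. The lower bound holds because $B(x,4r)\setminus B(x,r)$ contains a ball of radius $r$. The same bounds follow for $V(R)/V(r)$. By \eqref{e-vd}, a ball of radius $Ar$ contains at most $C(A)$ points of an $r$-separated set.

Write $f_B$ for the $\mu$-average of $f$ over a finite set $B$, and define the \emph{energy measure} and the energy of $f$ by
\[
\nu_f(x)=\frac12\sum_y|f(x)-f(y)|^2\mu_{xy},\qquad\E(f)=\nu_f(\Gamma).
\]
We quote two consequences of our standing assumptions from \cite[Theorem 3.1]{GT} and \cite[Theorem 1.5]{BB}. There is $\kappa\ge2$ such that for all $x\in\Gamma$ and $r\ge1$, the Poincar\'e inequality
\begin{equation}\label{e-pi}
\sum_{y\in B(x,r)}|f(y)-f_{B(x,r)}|^2\mu(y)\le Cr^\gamma\nu_f(B(x,\kappa r))
\end{equation}
holds for all $f$, and there is a cutoff function $g=g_{x,r}$ with
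\begin{equation}\label{e-cap}
\one_{B(x,r)}\le g\le\one_{B(x,\kappa r)},\qquad\E(g)\le CV(x,r)/r^\gamma.
\end{equation}
Applying \eqref{e-pi} in a ball $B(x,Ar)$ of measure at least $2V(x,r)$ gives
\begin{equation}\label{e-fk}
\norm f_2^2\le Cr^\gamma\E(f)\qquad\text{if $f$ is supported in }B(x,r).
\end{equation}
Norms are those of $\ell^p(\Gamma,\mu)$, and inequalities between quadratic forms are meant on $\ell^2(\Gamma,\mu)$.

A \emph{kernel} is a symmetric function $a:\Gamma\times\Gamma\to[0,\infty)$. Its \emph{row sums} are the numbers $\sum_ya(x,y)\mu(y)$. We put
\begin{gather*}
\E_a(f)=\frac12\sum_{x,y}|f(x)-f(y)|^2a(x,y)\mu(x)\mu(y),\\
\norm a_\phi=\sup_x\sum_y\phi(d(x,y))a(x,y)\mu(y),
\end{gather*}
and $\E_K=\E_k$. If $\norm a_\phi\le\frac12$, adding mass on the diagonal turns $a$ into the kernel of a symmetric Markov operator $K$, which we call \emph{generated by} $a$. It satisfies $k\ge a$, $K(x,x)\ge\frac12$, $M_\phi(K)\le\frac12$ and $\E_K=\E_a$.

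For $r\ge1$, let
\[
u_r(x,y)=\frac{\one_{\{d(x,y)\le r\}}}{V(x,r)\vee V(y,r)},\qquad\Omega_r=\E_{u_r}.
\]
The row sums of $u_r$ lie in $[C_D^{-1},1]$, and $u_r\le1/V(r)$. Expanding the square gives
\begin{equation}\label{e-om}
C_D^{-1}\norm f_2^2-\norm f_1^2/V(r)\le\Omega_r(f)\le2\norm f_2^2.
\end{equation}
Since $u_1(x,y)\mu(y)\simeq1$ for $d(x,y)\le1$, we have $\E\le C\Omega_1$, and $K$ is elliptic if and only if $k\ge\epsilon u_1$ for some $\epsilon>0$.

\begin{lemma}\label{l-short}
Let $r\ge1$. If a kernel $a$ vanishes for $d(x,y)>r$ and has row sums at most $m$, then $\E_a\le Cmr^\gamma\E$. In particular $\Omega_r\le Cr^\gamma\E$.
\end{lemma}
\begin{proof}
Let $Z$ be a maximal $r$-separated set. Any two points within distance $r$ lie in a common ball $B=B(z,2r)$ with $z\in Z$. The pairs in $B$ contribute at most $2m\sum_{x\in B}|f(x)-f_B|^2\mu(x)$ to $\E_a(f)$. Now use \eqref{e-pi} and the bounded overlap of the balls $B(z,2\kappa r)$.
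\end{proof}

We need cubes in the sense of Christ \cite{Chr}. Put $r_j=8^j$ and $Z_0=\Gamma$. Let $Z_j$ be a maximal subset of $Z_{j-1}$ with mutual distances at least $r_j$, and give each point of $Z_{j-1}$ a nearest point of $Z_j$ as its parent. Grouping vertices by their ancestor in $Z_j$ gives nested partitions $\D_j$ of $\Gamma$. A cube $S\in\D_j$ with ancestor $z_S$ satisfies
\begin{equation}\label{e-cube}
B(z_S,r_j/4)\subset S\subset B(z_S,2r_j).
\end{equation}
Indeed, a vertex is within $\frac87r_j$ of its ancestor in $Z_j$. If it is within $r_j/4$ of $z_S$ and $j\ge1$, then its ancestor in $Z_{j-1}$ is within $r_j/4+r_j/7<r_j/2$ of $z_S$, and so has parent $z_S$.

Finally, to each $R\ge1$ we attach the scales
\begin{equation}\label{e-rho}
\rho_l=2^{1-2^l}R\quad(l\in\N),\qquad N=\max\{l:\rho_l\ge1\}.
\end{equation}
Thus $\rho_0=R$, $\rho_l/\rho_{l+1}=2^{2^l}$ and $2^N\le1+\log_2R$.

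\begin{lemma}\label{l-eta}
The following hold for $L,\eta,\tau,\zeta$ and for their starred versions.
\begin{enumerate}[(a)]
\item $L$ and $\eta$ are non-decreasing, $1\le\eta\le\phi$, and
\begin{equation}\label{e-split}
\frac1{\eta(R)}\le\Big(\frac rR\Big)^\gamma\frac1{\eta(r)}+\frac1{\phi(r)},\qquad1\le r\le R.
\end{equation}
\item The sum $\Theta(R)=\sum_{l=0}^N2^l\eta(\rho_l)$ satisfies $\tau(R)\le\Theta(R)\le C(1+\tau(R))$.
\item If $\phi$ has positive lower index, so does $\eta$. In that case $\eta\simeq1+\tau$ and $\zeta(2t)\simeq\zeta(t)$, with constants depending on $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The quantity $1/\eta(R)$ is either $\gamma\int_0^1t^{\gamma-1}\,dt/\phi(Rt)$ or $\sup_{t\le1}t^2/\phi(Rt)$. This gives the claims on $\eta$. Inequality \eqref{e-split} says that $L(R)\le L(r)+R^\gamma/\phi(r)$, which is clear.

(b) For the first inequality, split the integral defining $\tau(R)$ at the points $\rho_l$. For $1\le l\le N$ we have $2^l\eta(\rho_l)\le C\int_{\rho_l}^{\rho_{l-1}}\eta(s)\,ds/s$, and the remaining term is $\eta(R)\le2^\gamma\eta(\rho_1\vee1)$.

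(c) Use \eqref{e-split} with $\sqrt{rR}$ in place of $r$. This gives $\eta(r)/\eta(R)\le(r/R)^{\gamma/2}+C(r/R)^{\beta/2}$. Hence $\tau\le C\eta$, while $\eta\le C(1+\tau)$ by (b). So $\eta(\zeta(2t))\simeq\eta(\zeta(t))$, which forces $\zeta(2t)\simeq\zeta(t)$.
\end{proof}

\section{Concentration of energy using harmonic replacement}\label{s-energy}
In this section $\gamma>2$. The main result of the section says that the conductances can be made very small on most of the graph without changing the energy at large scales. It is essential that the weight $w$ does not depend on $f$.

\begin{proposition}\label{p-weight}
There is $\theta\in[\frac12,1)$ with the following property. For all integers $0\le j\le m$ there is $w:\Gamma\to[0,1]$, constant on each cube of $\D_j$, such that:
\begin{enumerate}[(a)]
\item the average of $w$ over any $U\in\D_i$, $i\ge j$, is at most $C\theta^{(i\wedge m)-j}$;
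\item for every $f\in\ell^2(\Gamma,\mu)$ there is a function $h$ with
\[
\norm{f-h}_2^2\le Cr_m^\gamma\E(f),\qquad\E(h)\le C\sum_xw(x)\nu_f(x).
\]
\end{enumerate}
\end{proposition}

The proof uses functions with values in a Euclidean space. Summing over coordinates shows that \eqref{e-pi} holds for them, and no constant below depends on the dimension. A function $h$ is \emph{harmonic} on a set if $Ph=h$ there. We start with a standard reverse Poincar\'e inequality; compare \cite[\S3]{KM}.

\begin{lemma}\label{l-rpi}
If $r\ge1$ and $h$ is harmonic on $B(x,4\kappa r)$, then
\[
\nu_h(B(x,r))\le Cr^{-\gamma}\sum_{y\in B(x,4\kappa r)}|h(y)|^2\mu(y).
\]
\end{lemma}
\begin{proof}
We first prove the mean value inequality: if $v\ge0$, and $v\le Pv$ on $B(x,r)$, then
\begin{equation}\label{e-mv}
v(x)\le C\Sigma/V(x,r),\qquad\text{where }\Sigma=\sum_{y\in B(x,r)}v(y)\mu(y).
\end{equation}
Assume $v(x)>0$. Let $y\in B(x,r)$ maximize $(r-d(x,y))^\alpha v(y)$, and put $s=r-d(x,y)>0$. Then $r^\alpha v(x)\le s^\alpha v(y)$, so by \eqref{e-vc} it suffices to show $v(y)\le C\Sigma/V(y,s)$. This is clear for bounded $s$, since $v(y)\le\Sigma/\mu(y)$.

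Let $s$ be large, and let $\sigma$ be the exit time of $X$ from $B(y,s/4)$. By maximality, $v\le2^\alpha v(y)$ on $B(y,s/2)$, which contains $X_\sigma$. By \eqref{e-ue} and \eqref{e-vc}, $\EE^zd(z,X_n)\le Cn^{1/\gamma}$ for all $z$ and $n$. The strong Markov property gives
\[
\tfrac s4\PP^y(\sigma\le n)\le\EE^yd(y,X_n)+\EE^yd(X_{\sigma\wedge n},X_n)\le Cn^{1/\gamma}.
\]
So $\PP^y(\sigma\le n)\le2^{-\alpha-1}$ for $n=\lfloor cs^\gamma\rfloor\ge1$ with $c$ small. For this $n$, \eqref{e-ue} yields
\[
v(y)\le\EE^yv(X_{\sigma\wedge n})\le C\Sigma/V(y,s)+v(y)/2,
\]
and \eqref{e-mv} follows.

To prove the lemma we may take $h$ real. Let $g=g_{x,2r}$. Since $\langle(I-P)h,g^2h\rangle=0$, expanding gives
\[
\E(gh)=\frac12\sum_{y,z}h(y)h(z)(g(y)-g(z))^2\mu_{yz}\le\E(g)\max_{B(x,3\kappa r)}h^2.
\]
As $g=1$ on $B(x,r+1)$, we have $\nu_h(B(x,r))\le\E(gh)$. Now use \eqref{e-cap}, and apply \eqref{e-mv} to $h^2$ on the balls of radius $r$ centered in $B(x,3\kappa r)$.
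\end{proof}

For a cube $Q$, let $Q^\circ$ be the set of vertices of $Q$ all of whose neighbors lie in $Q$. The next lemma is the only place where $\gamma>2$ is used. Playing the Poincar\'e inequality along a chain of small balls against its reverse is the idea by which Kajino and Murugan \cite{KM} proved singularity of energy measures. The iteration of square root sums is familiar from dimension estimates for harmonic measure, going back to Bourgain \cite{Bou}; see also \cite{Hin} for energy measures on self-similar sets.

\begin{lemma}\label{l-hel}
There are $C_0\ge1$ and $\theta\in[\frac12,1)$ such that, if $0\le j\le m$, $Q\in\D_m$ and $h$ is harmonic on $Q^\circ$, then
\[
\sum_{S\in\D_j,\,S\subset Q}\sqrt{\mu(S)\nu_h(S)}\le C_0\theta^{m-j}\sqrt{\mu(Q)\nu_h(Q)}.
\]
\end{lemma}
\begin{proof}
Write $D(S)=\nu_h(S)/\mu(S)$. We claim that there is $\ell\in\N^*$, depending only on $(\Gamma,\mu)$, such that if $m\ge\ell$ and $D:=D(Q)>0$, then some cube $S\subset Q$ of $\D_{m-\ell}$ has $D(S)\notin[D/4,4D]$.

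Suppose that no such cube exists. Put $z=z_Q$, $r=r_m$, $s=r_{m-\ell}$ and $t=r/(32\kappa)$, and take $\ell$ so large that $s\le t/8$. For $y\in B(z,r/8)$, the ball $B(y,2\kappa s)$ is covered by cubes of $\D_{m-\ell}$ that lie in $Q$ and have diameter at most $4s$. So its energy is at most $CDV(y,s)$, and \eqref{e-pi} gives
\begin{equation}\label{e-h1}
\sum_{x\in B(y,2s)}|h(x)-h_{B(y,2s)}|^2\mu(x)\le Cs^\gamma DV(y,s).
\end{equation}
Hence $|h_{B(y,s)}-h_{B(y',s)}|^2\le Cs^\gamma D$ if $d(y,y')\le s$. We can go from $z$ to $y$ along a geodesic in at most $r/s$ such steps. With $h_0=h_{B(z,s)}$, this gives $|h_{B(y,s)}-h_0|^2\le C(r/s)^2s^\gamma D$. Combine this with \eqref{e-h1}, and sum over $y$ in a maximal $s$-separated subset of $B(z,r/8)$:
\[
\sum_{x\in B(z,r/8)}|h(x)-h_0|^2\mu(x)\le Cr^2s^{\gamma-2}DV(z,r).
\]
Since $B(z,4\kappa t)=B(z,r/8)\subset Q^\circ$, Lemma \ref{l-rpi} applied to $h-h_0$ yields
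\[
\nu_h(B(z,t))\le C(s/r)^{\gamma-2}DV(z,r).
\]
On the other hand, the cubes of $\D_{m-\ell}$ that meet $B(z,t/2)$ lie in $B(z,t)$. Therefore $\nu_h(B(z,t))\ge\frac14DV(z,t/2)\ge cDV(z,r)$. Since $\gamma>2$ and the constants do not depend on $\ell$, these bounds are incompatible for large $\ell$. The claim follows.

For the cubes $S\subset Q$ of $\D_{m-\ell}$, put $p_S=\mu(S)/\mu(Q)$ and $x_S=D(S)/D$. Then $\sum p_S=\sum p_Sx_S=1$ and $p_S\ge c8^{-\alpha\ell}$. By the claim,
\[
\sum_Sp_S\sqrt{x_S}=1-\frac12\sum_Sp_S(1-\sqrt{x_S})^2\le1-c_1.
\]
Thus going down $\ell$ generations multiplies the sum in the lemma by at most $1-c_1$; this is trivially true if $D=0$. Since $S^\circ\subset Q^\circ$, we can iterate. By the Cauchy--Schwarz inequality, the fewer than $\ell$ remaining generations do not increase the sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-weight}]
Fix $Q\in\D_m$. Let $H_Qf$ be the function that is harmonic on $Q^\circ$ and equals $f$ elsewhere. Every edge on which $f-H_Qf$ varies has both ends in $Q$. Summation by parts therefore shows that $H_Qf$ and $f-H_Qf$ are orthogonal for the quadratic form $f\mapsto\nu_f(Q)$. In particular $\E(f-H_Qf)\le\nu_f(Q)$, and \eqref{e-fk} gives
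\begin{equation}\label{e-w1}
\norm{f-H_Qf}_2^2\le Cr_m^\gamma\nu_f(Q).
\end{equation}

Let $\mathcal W$ be the set of $w:Q\to[0,1]$ that are constant on the cubes of $\D_j$ and satisfy $w_U\le C_0\theta^{i-j}$ for all $U\in\D_i$, $U\subset Q$, $j\le i\le m$. It is compact and convex. We first show that for each vector-valued $f$ there is $w\in\mathcal W$ with
\begin{equation}\label{e-w2}
\nu_{H_Qf}(Q)\le C_1\sum_{x\in Q}w(x)\nu_f(x),\qquad C_1=\frac{C_0}{1-\theta}.
\end{equation}
Let $h=H_Qf$ and $D(U)=\nu_h(U)/\mu(U)$. Below, $S$ runs over the cubes of $\D_j$ in $Q$ with $D(S)>0$, and $S^i$ is the cube of $\D_i$ containing $S$. Define
\[
w(S)=\sqrt{D(S)}\Big/\sum_{i=j}^m\sqrt{D(S^i)},
\]
and let $w=0$ on the rest of $Q$. Clearly $w\le1$. Let $U\in\D_i$, $U\subset Q$. If $D(U)=0$, then $w=0$ on $U$. Otherwise Lemma \ref{l-hel} gives
\[
\sum_{S\subset U}w(S)\mu(S)\le D(U)^{-1/2}\sum_{S\subset U}\sqrt{\mu(S)\nu_h(S)}\le C_0\theta^{i-j}\mu(U).
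\]
So $w\in\mathcal W$. The same lemma gives
\[
\sum_S\frac{\nu_h(S)}{w(S)}=\sum_{i=j}^m\ \sum_{U\in\D_i,\,U\subset Q}\sqrt{D(U)}\sum_{S\subset U}\sqrt{\mu(S)\nu_h(S)}\le C_1\nu_h(Q).
\]
By orthogonality and the Cauchy--Schwarz inequality,
\[
\nu_h(Q)\le\sum_S\sqrt{\nu_h(S)\nu_f(S)}\le\big(C_1\nu_h(Q)\big)^{1/2}\Big(\sum_Sw(S)\nu_f(S)\Big)^{1/2}.
\]
This proves \eqref{e-w2}.

Next we remove the dependence of $w$ on $f$. For real $f$, the right side of \eqref{e-w2} minus the left side is a quadratic form in the values of $f$ on the finite set $\{x:d(x,Q)\le1\}$. Its symmetric matrix $A_w$ is affine in $w$. Let $\mathcal P$ be the compact convex set of positive semidefinite matrices of trace one. Each $\Pi\in\mathcal P$ is a finite sum $\sum_lf_lf_l^{T}$. Applying \eqref{e-w2} to $f=(f_l)_l$ shows that $\operatorname{tr}(A_w\Pi)\ge0$ for some $w\in\mathcal W$. By von Neumann's minimax theorem,
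\[
\max_{w\in\mathcal W}\min_{\Pi\in\mathcal P}\operatorname{tr}(A_w\Pi)=\min_{\Pi\in\mathcal P}\max_{w\in\mathcal W}\operatorname{tr}(A_w\Pi)\ge0.
\]
Hence a single $w\in\mathcal W$ satisfies \eqref{e-w2} for all $f$.

Define $w$ in this way on every $Q\in\D_m$. Then (a) holds for $i\le m$. It holds for $i>m$ because $U$ is then a union of cubes of $\D_m$. Given $f$, let $h=H_Qf$ on each $Q$. A vertex outside $Q$ with a neighbor in $Q$ is not in the interior of its own cube, so $h=f=H_Qf$ at that vertex. Thus $\nu_h(Q)=\nu_{H_Qf}(Q)$, and (b) follows by summing \eqref{e-w1} and \eqref{e-w2} over $Q$.
\end{proof}

\section{Pseudo-Poincar\'e inequality using sparse jumps}\label{s-pp}
By Jensen's inequality, $\Omega_r(f)$ controls the squared $\ell^2$ distance from $f$ to its averages over balls of radius $r$. An upper bound for $\Omega_r$ is therefore a pseudo-Poincar\'e inequality, as in \cite[\S2]{MS}. The aim of this section is the following.

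\begin{proposition}[Pseudo-Poincar\'e inequality]\label{p-pp}
For every moment function $\phi$ and every $r\ge1$, there is a kernel $a_r$ with $\norm{a_r}_\phi\le1$ and $\Omega_r\le C\eta(r)\E_{a_r}$.
\end{proposition}

Put $s_j=(2\kappa+7)r_j$. We use the familiar approximation by a partition of unity (see, for example, \cite{KM}), but take averages only over a prescribed set $G$.

\begin{lemma}\label{l-smooth}
Let $j\in\N$, and let $G\subset\Gamma$ satisfy $\mu(S\cap G)\ge\mu(S)/2$ for all $S\in\D_j$. For each $f\in\ell^2(\Gamma,\mu)$ there is $\tilde f$ such that $\|f-\tilde f\|_2^2\le C\Omega_{s_j}(f)$ and, for all $S\in\D_j$,
\[
\nu_{\tilde f}(S)\le Cs_j^{-\gamma}\sum_{x\in S\cap G}\sum_{y\in G}|f(x)-f(y)|^2u_{s_j}(x,y)\mu(x)\mu(y).
\]
In particular $\E(\tilde f)\le Cs_j^{-\gamma}\Omega_{s_j}(f)$.
\end{lemma}
\begin{proof}
For $S\in\D_j$ let $g_S=g_{z_S,2r_j}$ and $\chi_S=g_S/\sum_{S'}g_{S'}$. The denominator is at least $1$ by \eqref{e-cube}, so
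\[
|\chi_S(x)-\chi_S(y)|\le|g_S(x)-g_S(y)|+g_S(y)\sum_{S'}|g_{S'}(x)-g_{S'}(y)|.
\]
For neighbors $x,y$, only the boundedly many $S'$ with $d(z_S,z_{S'})\le4\kappa r_j+1$ contribute. Hence $\E(\chi_S)\le C\mu(S)s_j^{-\gamma}$ by \eqref{e-cap}. Define $\tilde f=\sum_Sf_{S\cap G}\chi_S$.

Write $S'\sim S$ if $\chi_{S'}$ is nonzero at some vertex within distance $1$ of $S$. There are boundedly many such $S'$. For $x\in S$ and $y\in S'\sim S$ we have $d(x,y)\le s_j$ and $u_{s_j}(x,y)\simeq1/\mu(S)\simeq1/\mu(S')$. Within distance $1$ of $S$,
\[
\tilde f=f_{S\cap G}+\sum_{S'\sim S}(f_{S'\cap G}-f_{S\cap G})\chi_{S'}.
\]
Therefore $\nu_{\tilde f}(S)\le C\mu(S)s_j^{-\gamma}\sum_{S'\sim S}|f_{S'\cap G}-f_{S\cap G}|^2$, and Jensen's inequality gives the bound on $\nu_{\tilde f}(S)$. Similarly,
\[
|f(x)-\tilde f(x)|^2\le\sum_{S'}\chi_{S'}(x)|f(x)-f_{S'\cap G}|^2\le C\sum_y|f(x)-f(y)|^2u_{s_j}(x,y)\mu(y).
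\]
Summing against $\mu(x)$ completes the proof.
\end{proof}

A first consequence is an inequality of a known type, often called weak monotonicity; see \cite{Bau} and, for graphs, \cite{ABC}.

\begin{lemma}\label{l-mono}
For $1\le r\le R$ we have $\Omega_R\le C(R/r)^\gamma\Omega_r$.
\end{lemma}
\begin{proof}
If $r<s_0$, use Lemma \ref{l-short} and $\E\le C\Omega_1\le C\Omega_r$. Otherwise choose $j$ with $s_j\le r<8s_j$, so that $\Omega_{s_j}\le C\Omega_r$. By \eqref{e-om} and Lemma \ref{l-short},
\begin{equation}\label{e-approx}
\Omega_R(f)\le4\norm{f-h}_2^2+CR^\gamma\E(h)\qquad\text{for all }f,h\in\ell^2(\Gamma,\mu).
\end{equation}
Take $h=\tilde f$ from Lemma \ref{l-smooth}, with $G=\Gamma$.
\end{proof}

Each kernel $u_{s_j}$ has row sums of order one. When $\gamma>2$, these kernels can be thinned so that Lemma \ref{l-mono} survives and all of them \emph{together} have bounded row sums.

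\begin{proposition}[Sparse jumps]\label{p-sparse}
Let $\gamma>2$. There is $\delta>0$ with the following property. Let $J\subset\N$, and let $t_j\ge s_j$, $j\in J$, satisfy $\sigma:=\sum_{j\in J}(s_j/t_j)^\delta<\infty$. Then there are kernels $b_j\le3u_{s_j}$, $j\in J$, such that $\sum_{j\in J}b_j$ has row sums at most $C(1+\sigma)$ and
\begin{equation}\label{e-sparse}
\Omega_R\le C(R/s_j)^\gamma\E_{b_j}\qquad\text{for all }j\in J,\ R\ge t_j.
\end{equation}
\end{proposition}
\begin{proof}
Define $\delta$ by $64^{-\delta}=\theta$, and put $q_j=\lfloor\log_{64}(t_j/s_j)\rfloor$. Then $\sum_{j\in J}\theta^{q_j}\le2\sigma$. Let $w_j$ be the weight of Proposition \ref{p-weight} with $m=j+q_j$, and put
\[
W_j(x)=\sum_y(w_j(x)+w_j(y))u_{s_j}(x,y)\mu(y).
\]
Let $i\ge j$ and $U\in\D_i$. The $s_j$-neighborhood of $U$ is covered by cubes of $\D_i$ of total measure at most $C\mu(U)$. By Proposition \ref{p-weight}(a),
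\[
\sum_{x\in U}W_j(x)\mu(x)\le2\sum_{x:\,d(x,U)\le s_j}w_j(x)\mu(x)\le C(\theta^{i-j}+\theta^{q_j})\mu(U).
\]
So the average of $\sum_{j\in J,\,j\le i}W_j$ over $U$ is at most $\Lambda:=C_1(1+\sigma)$.

We now select sets as in the passage from Carleson to sparse families in dyadic harmonic analysis (see \cite{LN}). For $i\in J$, let
\[
G_i=\Big\{x:\sum_{j\in J,\,j\le i}W_j(x)\le2\Lambda\Big\}.
\]
By Markov's inequality, $\mu(U\cap G_i)\ge\mu(U)/2$ for all $U\in\D_i$. Moreover $\sum_{j\in J}W_j\one_{G_j}\le2\Lambda$ everywhere: in any partial sum at $x$, look at the largest $j$ with $x\in G_j$. Define
\[
b_j(x,y)=\Big[(w_j(x)+w_j(y))\one_{G_j}(x)\one_{G_j}(y)+\theta^{q_j}\Big]u_{s_j}(x,y).
\]
Then $b_j\le3u_{s_j}$, and the row sums of $\sum_jb_j$ are at most $2\Lambda+2\sigma$.

To prove \eqref{e-sparse}, fix $f$ and take $\tilde f$ from Lemma \ref{l-smooth} with $G=G_j$. Let $h$ be the function that Proposition \ref{p-weight}(b) associates with $\tilde f$. Since $w_j$ is constant on the cubes of $\D_j$,
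\[
\E(h)\le C\sum_{S\in\D_j}w_j(S)\nu_{\tilde f}(S)\le Cs_j^{-\gamma}\E_{b_j}(f).
\]
Also,
\[
\norm{f-h}_2^2\le C\Omega_{s_j}(f)+Cr_{j+q_j}^\gamma\E(\tilde f)\le C8^{\gamma q_j}\Omega_{s_j}(f)\le C(8^\gamma/\theta)^{q_j}\E_{b_j}(f).
\]
For $R\ge t_j$ we have $(8^\gamma/\theta)^{q_j}\le64^{\gamma q_j}\le(R/s_j)^\gamma$. Now \eqref{e-approx} gives \eqref{e-sparse}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-pp}]
If $\gamma=2$, choose $s\in[1,r]$ with $s^2/\phi(s)\ge L(r)/2$, take $a_r=u_s/\phi(s)$, and apply Lemma \ref{l-mono}.

Let $\gamma>2$. For any $J$ and $t_j$ as in Proposition \ref{p-sparse}, put
\begin{equation}\label{e-a}
a=u_1+\sum_{j\in J}b_j/\phi(s_j).
\end{equation}
Since $b_j$ vanishes for $d(x,y)>s_j$, we have $\norm a_\phi\le C(1+\sigma)$. By \eqref{e-sparse} and Lemma \ref{l-mono},
\begin{equation}\label{e-sum}
\Big(1+\sum_{j\in J,\,t_j\le R}\frac{s_j^\gamma}{\phi(s_j)}\Big)\Omega_R\le CR^\gamma\E_a,\qquad R\ge1.
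\end{equation}
Splitting the integral that defines $L$ at the points $s_j$ gives
\begin{equation}\label{e-L}
L(r)\le s_0^\gamma+8^\gamma\sum_{j:\,s_j\le r}\frac{s_j^\gamma}{\phi(s_j)}.
\end{equation}
Now take $J=\{j:s_j\le r\}$ and $t_j=R=r$. Then $\sigma\le C$, and $a_r=a/\norm a_\phi$ has the required properties.
\end{proof}

\section{Nash inequality and upper bound on \texorpdfstring{$\psi_K$}{psiK}}\label{s-upper}
By \eqref{e-om}, a pseudo-Poincar\'e inequality implies a Nash inequality, and hence an upper bound on $\psi_K$; see \cite{Cou}. This suffices when $\phi$ has positive lower index. To reach all $\phi$, we combine it with a decomposition according to the longest jump, in the spirit of Meyer's construction as used in \cite{BGK}.

\begin{proposition}\label{p-ultra}
Let $R\ge1$, with $\rho_l$ and $N$ as in \eqref{e-rho}. Let $T\ge2^N$ and $F\subset\{0,\dots,N\}$. Suppose that $K$ is symmetric, that $K(x,x)\ge\epsilon>0$ for all $x$, and that
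\[
k\ge\frac1T\sum_{l\in F}2^lu_{\rho_l},\qquad\Omega_{\rho_l}\le4^{-l}T\,\E_K\quad\text{for }l\in\{0,\dots,N\}\setminus F.
\]
Then $\psi_K(n)\le C/V(R)$ for all $n\ge CT$, where $C$ depends only on $\epsilon$ and $(\Gamma,\mu)$.
\end{proposition}
\begin{proof}
Fix $x$ and put $f=\one_{\{x\}}/\mu(x)$. We must bound $\norm{K^nf}_2^2=k_{2n}(x,x)$. Let $v_l=2^l/V(\rho_l)$ for $0\le l\le N+1$. By \eqref{e-vc},
\begin{equation}\label{e-v}
v_{l+1}\le e^{C2^l}v_l,\qquad v_l\le e^{C2^l}/V(R).
\end{equation}

For $l\in F$ let $U_l$ be the operator with kernel $2^lu_{\rho_l}/T$, so that $\norm{U_l}_{1\to\infty}\le v_l/T$. For $0\le l\le N+1$ let $K_l=K-\sum_{i\in F,\,i<l}U_i$. These operators have non-negative symmetric kernels, which decrease with $l$.

For $l\in F^+:=F\cup\{N+1\}$, let $l'$ be the least integer in $[0,l]$ such that $[l',l)\cap F=\emptyset$. The map $l\mapsto l'$ is injective on $F^+$, and either $l'=0$ or $l'-1\in F$. So the row sums of $K_l$ are at most $\exp(-c(2^{l'}-1)/T)$. The same bound holds for its norms on $\ell^1$ and $\ell^\infty$.

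Let $A\ge1$ be a constant to be chosen, and put $t=\lceil AT\rceil+1\le3AT$ and $m_l=\exp(-cA(2^{l'}-1))$. We have $K^tf=\sum_{l\in F^+}f_l$, where $f_{N+1}=K_{N+1}^tf$ and
\[
f_l=(K_l^t-K_{l+1}^t)f=\sum_{i=0}^{t-1}K_l^iU_lK_{l+1}^{t-1-i}f,\qquad l\in F.
\]
Since $0\le f_l\le K_l^tf$, we get $\norm{f_l}_1\le m_l$. The last display gives $\norm{f_l}_\infty\le3Am_lv_l$ for $l\in F$. This also holds for $l=N+1$, because $\rho_{N+1}<1$ and so $\norm f_\infty\le v_{N+1}$. Hence
\begin{equation}\label{e-u1}
\norm{f_l}_1\le m_l,\qquad\norm{f_l}_2^2\le3Am_l^2v_l,\qquad l\in F^+.
\end{equation}

Put $C_2=3A\vee2C_D$. Let $i\in\{0,\dots,N\}\setminus F$, and suppose that $\norm g_1\le m$ and $\norm g_2^2\le C_2m^2v_{i+1}$. Let $y_s=\norm{K^sg}_2^2$. The spectrum of $K$ lies in $[2\epsilon-1,1]$, so $y_s-y_{s+1}\ge2\epsilon\E_K(K^sg)$. By \eqref{e-om} and the hypothesis,
\[
y_{s+1}\le y_s\le T_i(y_s-y_{s+1})+C_Dm^2v_i,\qquad T_i=\frac{C_D4^{-i}T}{2\epsilon}.
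\]
Iterating gives $y_s\le e^{-s/(1+T_i)}y_0+C_Dm^2v_i$. By \eqref{e-v}, $y_s\le C_2m^2v_i$ after at most $C2^i(1+T_i)$ steps. The sum of these numbers of steps over $i\le N$ is at most $CT$.

Starting from \eqref{e-u1}, apply this to $f_l$ with $i=l-1,l-2,\dots,l'$ in turn. For all $s\ge CT$ we obtain
\[
\norm{K^sf_l}_2^2\le C_2m_l^2v_{l'}\le C4^{-l'}/V(R).
\]
The last step follows from \eqref{e-v} once $A$ is fixed large enough. Take square roots and sum over $l\in F^+$.
\end{proof}

\begin{corollary}\label{c-ultra}
Let $K$ be symmetric with $\inf_xK(x,x)>0$. Let $\vartheta:[1,\infty)\to[1,\infty)$ have positive lower index, and suppose that $\Omega_r\le A\vartheta(r)\E_K$ for all $r\ge1$, where $A\ge1$. Then $\psi_K(n)\le C/V(R)$ whenever $\vartheta(R)\le An$, with $C$ independent of $n$ and $R$.
\end{corollary}
\begin{proof}
Use Proposition \ref{p-ultra} with $F=\emptyset$ and $T=A\max_{l\le N}4^l\vartheta(\rho_l)\le C\vartheta(R)$. This gives the conclusion when $n\ge C_1\vartheta(R)$. In general, choose $b\in(0,1)$ such that $AC_1\vartheta(bR)\le\vartheta(R)$ whenever $bR\ge1$, and apply that case to $bR$. If $bR<1$, use $\psi_K(n)\le1/V(0)=1/V(bR)$.
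\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t-main}]
Let $R\ge1$ and $\Theta=\Theta(R)$. Put
\[
F=\{1\le l\le N:\phi(\rho_l)\le2\eta(\rho_{l-1})\},\qquad F'=\{0,\dots,N\}\setminus F.
\]
For $l\in F'$ with $l\ge1$, \eqref{e-split} gives $\eta(\rho_l)\le2(\rho_l/\rho_{l-1})^\gamma\eta(\rho_{l-1})$. Hence $\eta(\rho_l)\le C8^{-l}\Theta$ for all $l\in F'$. With the kernels of Proposition \ref{p-pp}, define
\[
a=\frac1{12}\Big(\sum_{l\in F'}2^{-l}a_{\rho_l}+\frac1\Theta\sum_{l\in F}2^lu_{\rho_l}\Big).
\]
Since $\sum_{l\in F}2^l\phi(\rho_l)\le4\Theta$, we have $\norm a_\phi\le\frac12$. Let $K$ be generated by $a$. For $l\in F'$,
\[
\Omega_{\rho_l}\le C2^l\eta(\rho_l)\E_K\le C4^{-l}\Theta\,\E_K.
\]
So Proposition \ref{p-ultra} applies with $T=C\Theta$. By Lemma \ref{l-eta}(b), $\psi_K(n)\le C/V(R)$ for $n\ge C_1(1+\tau(R))$. Given $n\ge2C_1$, take $R=\zeta(n/(2C_1))$. If $n<2C_1$, then $\zeta(n/(2C_1))\le e$, and $K=I$ will do.
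\end{proof}

\section{Lower bound on \texorpdfstring{$\psi_K$}{psiK}}\label{s-lower}
As in \cite{MS}, we use the test function method of Coulhon and Grigor'yan \cite{CG}. The additional step is an average over the position of the test function, which shows that one moment bound has to be shared among distant scales.

Let $K$ be symmetric. For $z\in\Gamma$ and $\rho\ge1$, let $\lambda(z,\rho)\in[0,1]$ be the minimum of $\E_K(g)/\norm g_2^2$ over nonzero $g\ge0$ supported in $B(z,\kappa\rho)$. Jensen's inequality for the spectral measure of a minimizer $g$, followed by the Cauchy--Schwarz inequality, gives
\begin{equation}\label{e-lb}
\psi_K(n)\ge\frac{\langle K^{2n}g,g\rangle}{\norm g_1^2}\ge\frac{(1-\lambda(z,\rho))^{2n}}{V(z,\kappa\rho)}.
\end{equation}
If $\lambda(z,\rho)\le\frac12$, the last numerator is at least $e^{-4n\lambda(z,\rho)}$. Write $\pi_r(x)=\sum_{y\notin B(x,r)}K(x,y)$.

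\begin{lemma}\label{l-test}
Let $1\le r\le\rho\le R$ and $z,o\in\Gamma$.
\begin{enumerate}[(a)]
\item If \eqref{e-tail} holds, then $\lambda(z,\rho)\le CM/\eta_*(\rho)$.
\item If $M_\phi(K)\le M$, then $\lambda(z,\rho)\le CM/\eta(\rho)$ and
\begin{equation}\label{e-avg}
\min_{z\in B(o,R)}\lambda(z,\rho)\le CM\frac{L(r)}{\rho^\gamma}+C\bar\pi(r),
\end{equation}
where $\bar\pi(r)$ is the average of $\pi_r$ over $B(o,2\kappa R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=B(z,\kappa\rho)$ and $g=g_{z,\rho}$, so that $\norm g_2^2\ge c\mu(B)$. The pairs with $d(x,y)>r$ contribute at most $\mu(B)(\pi_r)_B$ to $\E_K(g)$. Assume \eqref{e-tail}, and apply Lemma \ref{l-short} to the part of $k$ where $2^i\le d(x,y)<2^{i+1}$. The pairs with $d(x,y)\le r$ then contribute at most
\[
CM\sum_{1\le2^i\le r}\frac{2^{i\gamma}}{\phi(2^i)}\E(g)\le CML_*(r)\frac{\mu(B)}{\rho^\gamma}.
\]
Thus
\begin{equation}\label{e-test}
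\lambda(z,\rho)\le CML_*(r)\rho^{-\gamma}+C(\pi_r)_{B(z,\kappa\rho)}.
\end{equation}
Taking $r=\rho$ and using $\pi_\rho\le M/\phi(\rho)\le M/\eta_*(\rho)$ proves (a).

If $M_\phi(K)\le M$, then \eqref{e-tail} holds, and \eqref{e-test} is true with $L$ in place of $L_*$. This needs proof only for $\gamma=2$. In that case use instead $g=(1-d(\cdot,B(z,\rho))/\rho)_+$. The pairs with $d(x,y)\le r$ now contribute at most
\[
\rho^{-2}\sum_{x\in B}\mu(x)\sum_{y\in B(x,r)}d(x,y)^2K(x,y)\le ML(r)\frac{\mu(B)}{\rho^2}.
\]
The first assertion of (b) follows as before. For the second, exchange the order of summation and use \eqref{e-vd} to get
\[
\sum_{z\in B(o,R)}(\pi_r)_{B(z,\kappa\rho)}\mu(z)\le C_D\sum_{x\in B(o,2\kappa R)}\pi_r(x)\mu(x)\le CV(o,R)\bar\pi(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t-main}]
Let $M_\phi(K)\le\frac12$. Then $K(x,x)\ge\frac12$, so $\lambda(z,\rho)\le\frac12$ for all $z$ and $\rho$. We show that there are $c_0,C_1$ such that for all $R\ge1$,
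\begin{equation}\label{e-goal}
\psi_K(n)\le c_0/V(R)\quad\Longrightarrow\quad\tau(R)\le C_1n.
\end{equation}
The lower bound follows by taking $R=\zeta(2C_1n)$.

Assume the left side of \eqref{e-goal}, and choose $o$ with $V(o,R)\le2V(R)$. By \eqref{e-lb} and \eqref{e-vc}, for $z\in B(o,R)$ and $0\le l\le N$,
\[
e^{-4n\lambda(z,\rho_l)}\le Cc_0(\rho_l/R)^{\alpha_0}\le2^{-\alpha_02^l},
\]
provided $c_0$ is small. Thus $2^l\le Cn\lambda(z,\rho_l)$. Apply \eqref{e-avg} with $r=\rho_l$ and $\rho=\rho_{(l-1)\vee0}$, and multiply by $\eta(\rho_l)$. Since $\eta(r)L(r)/\rho^\gamma=(r/\rho)^\gamma\le2^{-l}$, we obtain
\begin{equation}\label{e-l1}
2^l\eta(\rho_l)\le Cn\big(2^{-l}+\eta(\rho_l)\bar\pi(\rho_l)\big),\qquad0\le l\le N.
\end{equation}

Group the indices $l$ according to the value of $\lfloor\log_2\eta(\rho_l)\rfloor$, and let $E$ consist of the largest index in each group. Summing geometric series gives
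\[
\Theta(R)\le4\sum_{l\in E}2^l\eta(\rho_l),\qquad\sum_{l\in E,\ \rho_l<s}\eta(\rho_l)\le4\eta(s)\le4\phi(s)\quad(s\ge1).
\]
The second inequality shows that $\sum_{l\in E}\eta(\rho_l)\pi_{\rho_l}(x)\le4M_\phi(K)\le2$ for every $x$. The same bound holds for the averages $\bar\pi(\rho_l)$. Summing \eqref{e-l1} over $E$ yields $\Theta(R)\le C_1n$, and \eqref{e-goal} follows from Lemma \ref{l-eta}(b).
\end{proof}

From now on, constants may also depend on $\phi$ and $K$.

\begin{proof}[Proof of Theorem \ref{t-tail}]
By Lemma \ref{l-eta}(c), $\eta_*$ has positive lower index and $\eta_*(\zeta_*(n))\simeq n$. Assume \eqref{e-tail}. By Lemma \ref{l-test}(a), there is $A\ge1$ such that $\lambda(z,A\zeta_*(n))\le1/(2n)$ for all $z$ and $n$. Now use \eqref{e-lb} and take the supremum over $z$.

Assume instead the lower bound in \eqref{e-J}. Then $\inf_xK(x,x)>0$, and summing a geometric series gives $\sum_{i\in\N}u_{2^i}/\phi(2^i)\le Ck$. By Lemma \ref{l-mono},
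\[
\E_K\ge c\,r^{-\gamma}\sum_{1\le2^i\le r}\frac{2^{i\gamma}}{\phi(2^i)}\,\Omega_r\ge\frac{c\,\Omega_r}{\eta_*(r)},\qquad r\ge1.
\]
Corollary \ref{c-ultra} with $R=\zeta_*(n)$ completes the proof.
\end{proof}

\section{Moment threshold and extremal operators}\label{s-threshold}
In this section we construct operators that do not depend on the time $n$.

\begin{proof}[Proof of Corollary \ref{c-moment}]
Condition (b) says that $L$ is bounded. Suppose this holds, and let $K$ be as in (a). By Lemma \ref{l-test}(b), $\lambda(z,\rho)\le C\rho^{-\gamma}$. The lower bound on $\psi_K$ follows from \eqref{e-lb} with $\rho$ a large multiple of $n^{1/\gamma}$. By Lemma \ref{l-mono} and ellipticity, $\Omega_r\le Cr^\gamma\Omega_1\le Cr^\gamma\E_K$. So Corollary \ref{c-ultra} gives the upper bound.

Suppose that $L$ is unbounded. Choose $\xi_i\ge1$ with $L(\xi_i)\ge4^i$, and let $K$ be generated by $\frac14(u_1+\sum_{i\ge1}2^{-i}a_{\xi_i})$. It is elliptic, and $M_\phi(K)\le\frac12$. For $r\ge\xi_i$, Lemma \ref{l-mono} and Proposition \ref{p-pp} give
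\[
\Omega_r\le C(r/\xi_i)^\gamma2^i\eta(\xi_i)\E_K\le C2^{-i}r^\gamma\E_K.
\]
Hence $\Omega_r\le\omega(r)r^\gamma\E_K$ for all $r\ge1$, where $\omega$ is bounded and tends to $0$ at infinity. Proposition \ref{p-ultra} applies with $F=\emptyset$ and
\[
T=2^N+\sum_{l=0}^N4^l\omega(\rho_l)\rho_l^\gamma.
\]
By \eqref{e-rho} and dominated convergence, $T=o(R^\gamma)$ as $R\to\infty$. So for each $A\ge1$ and all large $n$,
\[
\psi_K(n)\le C/V(An^{1/\gamma})\le CA^{-\alpha_0}/V(n^{1/\gamma}),
\]
with $C$ independent of $A$. Thus $\psi_K(n)V(n^{1/\gamma})\to0$, and (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-single}]
For $p>0$ and $q\in\N^*$, the inequality of arithmetic and geometric means gives
\[
\Big(\frac{R_i}{R_{i+qm}}\Big)^{p/q}\le\frac1q\sum_{l=0}^{q-1}\Big(\frac{R_{i+lm}}{R_{i+(l+1)m}}\Big)^p.
\]
Hence the condition that $\sum_i(R_i/R_{i+m})^p<\infty$ for some $m$ does not depend on $p>0$.

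Assume \eqref{e-crit}, and choose $m$ so that $\sum_i(R_i/R_{i+m})^\delta<\infty$. In Proposition \ref{p-sparse} take $J=\N$, and take $t_j=R_{i+m}$ when $R_{i-1}<s_j\le R_i$. Note that $R_0=1<s_0$. Since the $s_j$ grow geometrically, $\sigma\le C\sum_i(R_i/R_{i+m})^\delta<\infty$.

Let $K$ be generated by a small multiple of the kernel \eqref{e-a}. It is elliptic and has finite $\phi$-moment. It satisfies the upper bound in \eqref{e-J} because $b_j\le3u_{s_j}$. If $R_{i+m}\le R<R_{i+m+1}$, then $t_j\le R$ whenever $s_j\le R_i$. By \eqref{e-L}, the factor on the left of \eqref{e-sum} is then at least $cL(R_i)\ge c2^{-m-1}L(R)$. If $R<R_m$, that factor is at least $1\ge2^{-m}L(R)$. Therefore $\Omega_R\le C\eta(R)\E_K$ for all $R\ge1$, and Corollary \ref{c-ultra} gives $\psi_K(n)\le C/V(\zeta(n))$. Since $\zeta=\zeta_*$, the matching lower bound follows from Theorem \ref{t-tail}.

Conversely, assume \eqref{e-hom} and \eqref{e-attain}. We claim that
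\begin{equation}\label{e-conv}
\lambda(z,\rho)\ge c/\eta(\rho)\qquad\text{for all }z\in\Gamma,\ \rho\ge1.
\end{equation}
We may assume $\lambda(z,\rho)\le\frac12$. Let $n=\lceil\tau(A\rho)\rceil$. By \eqref{e-lb}, \eqref{e-hom} and \eqref{e-vc},
\[
e^{-4n\lambda(z,\rho)}\le CV(\kappa\rho)/V(A\rho)\le\tfrac12
\]
for a large fixed $A$. Since $n\le C\eta(A\rho)\le CA^\gamma\eta(\rho)$, the claim follows.

Fix $o\in\Gamma$ and $R\ge1$. For $R_{i+m}\le R$, combine \eqref{e-conv} and \eqref{e-avg} with $r=R_i$ and $\rho=R_{i+m}$:
\[
c2^{i+m}\le C2^i+CR_{i+m}^\gamma\bar\pi(R_i).
\]
The constants do not depend on $i$, $m$ or $R$. For a large fixed $m$ we get $R_{i+m}^\gamma\bar\pi(R_i)\ge2^i$, that is,
\[
(R_i/R_{i+m})^\gamma\le\eta(R_i)\bar\pi(R_i).
\]
As $\eta$ is non-decreasing, $R_{i+1}\ge2^{1/\gamma}R_i$. Since $\eta$ has positive lower index, it follows that $\sum_{i:\,R_i<s}\eta(R_i)\le C\eta(s)\le C\phi(s)$. Hence $\sum_i\eta(R_i)\bar\pi(R_i)\le CM_\phi(K)$, uniformly in $R$. Letting $R\to\infty$ gives $\sum_i(R_i/R_{i+m})^\gamma<\infty$, and \eqref{e-crit} follows.
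\end{proof}

\end{document}
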